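# A short proof of Minagawa's theorem on deformations of weak Fano 3-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a weak Fano 3-fold with Gorenstein terminal singularities has unobstructed deformations, deforms to a 3-fold with at most ordinary double points, and is smoothable when it is $\mathbb Q$-factorial.

## 0. Introduction

**Definition 0.1.** A *weak Fano 3-fold* is a normal complex projective 3-fold $X$, with Gorenstein terminal singularities, such that $-K_X$ is nef and big. It is *Fano* if $-K_X$ is ample.

**Definition 0.2.** A *small deformation* of $X$ is a proper flat family $\mathfrak X\to(\Delta,0)$ over the germ of a disk, with central fiber $X$. It is a *smoothing* if the other fibers are smooth.

The question behind this note is the following.

**Problem.** Which singular points of a weak Fano 3-fold can be removed by a small deformation?

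All of them can be removed if $X$ is Fano [Na 2]. By work of Namikawa and Takagi, the same holds if the anticanonical morphism has no 2-dimensional fiber (see [Mi, Theorem 0.3]). We give a new proof of Minagawa's theorem on the general case.

**Main Theorem** (Minagawa [Mi]). *Let $X$ be a weak Fano 3-fold.*

1. *The Kuranishi space $\mathrm{Def}(X)$ is smooth.*
2. *$X$ has a small deformation whose fibers over $s\ne0$ have at most ordinary double points.*
3. *$X$ has a smoothing if it is $\mathbb Q$-factorial.*

Minagawa uses a theorem of Takagi on $|-2K_X|$ to pass to a Calabi–Yau double cover. There he applies Namikawa's unobstructedness argument [Na 1] and the inductive method of Namikawa and Steenbrink [Na-St]. For (3) he finds a smooth member of $|-K_X|$, using results of Reid, Shin, Mella and Ambro.

Sano [Sa] and Friedman [Fr] generalized (1) by deforming pairs. Sano also extended (2) and (3) in part, using local invariants of the kind introduced in [Na-St]. Friedman and Laza [F-L] and Tenie [Te] smooth Fano and Calabi–Yau varieties through the Hodge theory of their singularities.

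The proof below uses no auxiliary cover, no anticanonical surface, no local Hodge-theoretic invariant and no iterated deformation. It rests on two computations.

* On a resolution of $X$, the group $H^1(\Omega^1\otimes\omega_X)$ is spanned by the divisors that the anticanonical morphism contracts to points (Lemma 1.6). This follows from the residue sequence and Steenbrink's vanishing theorem.
* The ordinary blow-up of a singular point carries a class in $H^1(\Omega^1)$ which detects first-order smoothings (Lemma 2.1). This follows from the cohomology of a quadric surface.

Besides textbook material, we quote only the three general Theorems 1.1–1.3. The argument also tells us which singular points may survive (Theorem 3.1).

Several ideas are borrowed. Checking $T^1$-lifting by lifting line bundles is due to Namikawa [Na 1], and is also used in [Sa]. Testing local deformations against classes on a resolution, and the special role of ordinary double points, come from [Na-St]. Lemma 2.1 is an elementary substitute, for double points, for their Theorem 2.2. The first-order criterion in Lemma 2.2 is standard [F-L, Lemma 1.9]. Nakano-type vanishing is used for Fano varieties in [F-L] and [Te].

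**Notation.** Cohomology is taken in the Zariski topology, and $\Omega^1$ denotes Kähler differentials. We use the following standard facts [K-M, 3.3, 5.10, 5.22, 5.38].

* The singularities of $X$ are isolated hypersurface points of multiplicity 2, and they are rational.
* The anticanonical morphism $\varphi:X\to\bar X$ is birational, and $\omega_X=\varphi^*L^{-1}$ for an ample line bundle $L$. The variety $\bar X$ has canonical singularities. Hence it is Cohen–Macaulay and $R\varphi_*\mathcal O_X=\mathcal O_{\bar X}$.

We write $L$ also for its pull-backs. For a variety $Y$ over $\bar X$ we put
$$\mathcal F_Y=\Omega^1_Y\otimes L^{-1}.$$
For each point $v\in\bar X$ we fix a generator $\sigma_v$ of $L^{-1}$ near $v$.

Choose a closed set $\Sigma\subsetneq\bar X$ outside which $\bar X$ is smooth and $\varphi$ is an isomorphism. Fix a projective resolution $\nu:W\to X$ such that:

* $\nu$ factors through the blow-up of the singular points of $X$;
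* $\varphi\nu$ is an isomorphism over $\bar X\setminus\Sigma$;
* the reduced preimage of $\Sigma$ is a simple normal crossing divisor $E=\sum E_j$.

Let $X^\circ$ be the largest open subset of $X$ over which $\nu$ is an isomorphism. We regard it as an open subset of $W$ as well. It is smooth, and its complement in $X$ has codimension at least 2.

## 1. Proof of (1) of Main Theorem

We begin with the three quoted results.

**Theorem 1.1** (Guillén–Navarro Aznar–Puerta, Steenbrink; [St, Theorem 2]). *Let $Y$ be a complex projective variety of dimension $d$, smooth outside a closed set $\Sigma$, and let $L$ be ample on $Y$. Let $\pi:W\to Y$ be a resolution which is an isomorphism over $Y\setminus\Sigma$, with $E=\pi^{-1}(\Sigma)_{\rm red}$ a simple normal crossing divisor. Then*
$$H^b\bigl(W,\Omega^a_W(\log E)(-E)\otimes\pi^*L\bigr)=0\qquad(a+b>d).$$
*Equivalently, by Serre duality, $H^b(W,\Omega^a_W(\log E)\otimes\pi^*L^{-1})=0$ for $a+b<d$.*

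**Theorem 1.2** ([BFFU, Theorem 5.11]). *Let $\pi:W\to Y$ be a projective resolution of a complex variety with rational singularities. If a divisor $G$ on $W$ has degree zero on every curve contracted by $\pi$, then $\pi_*G$ is $\mathbb Q$-Cartier.*

Put $A_n=\mathbb C[t]/(t^{n+1})$. For a deformation $X_n$ of $X$ over $A_n$ and $k\le n$, put
$$X_k=X_n\otimes_{A_n}A_k,\qquad T^i_k=\mathrm{Ext}^i_{X_k}(\Omega^1_{X_k/A_k},\mathcal O_{X_k}).$$

**Theorem 1.3** ($T^1$-lifting; [Ra], [Ka], [F-M, Theorem A]). *If $T^1_n\to T^1_{n-1}$ is surjective for every $n\geq1$ and every $X_n$, then $\mathrm{Def}(X)$ is smooth.*

**Definition 1.4.** Let $Y$ be a variety over $\bar X$. A divisor $D$ on $Y$ is *collapsed* if it is supported in the fiber $Z$ over a single point $v\in\bar X$.

If such a $D$ is Cartier, then $\mathcal O(D)$, with its trivialization off $Z$, defines an element of $H^1_Z(Y,\mathcal O_Y^*)$. We denote by $[D]$ its image under
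$$H^1_Z(Y,\mathcal O_Y^*)\xrightarrow{\ d\log\ }H^1_Z(Y,\Omega^1_Y)\xrightarrow{\ \otimes\sigma_v\ }H^1_Z(Y,\mathcal F_Y)\longrightarrow H^1(Y,\mathcal F_Y).\tag{$*$}$$
The middle arrow is defined by excision. The class $[D]$ is additive for fixed $v$ and commutes with restriction to open sets. It equals $c_1(D)\otimes\sigma_v$ near $Z$ and vanishes off $Z$.

Let $C\subset Y$ be a complete curve lying over a point $v$, with normalization $\tilde C$. The *degree* $\eta\cdot C$ of $\eta\in H^1(Y,\mathcal F_Y)$ is its pull-back to $H^1(\tilde C,\Omega^1_{\tilde C})=\mathbb C$, where $L^{-1}$ is trivialized by $\sigma_v$. Degrees of classes in $H^1(Y,\Omega^1_Y)$ are defined in the same way. The projection formula holds, and $[D]\cdot C=D\cdot C$.

**Lemma 1.5.** *For every open $U\subset X$, the restriction $H^i(U,\mathcal F_X)\to H^i(U\cap X^\circ,\mathcal F_X)$ is injective for $i=0,1$.*

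*Proof.* The sheaf $\Omega^1_X$ is locally free on the smooth locus. At a singular point, the conormal sequence $0\to\mathcal O_X\to\mathcal O_X^4\to\Omega^1_X\to0$ shows that it has depth at least 2. So its local cohomology along a closed set of codimension at least 2 vanishes in degrees 0 and 1. ∎

**Lemma 1.6.** *We have $H^0(W,\mathcal F_W)=0$, and $H^1(W,\mathcal F_W)$ is spanned by the classes $[E_j]$ of the collapsed components of $E$.*

*Proof.* Consider the residue sequence
$$0\to\mathcal F_W\to\Omega^1_W(\log E)\otimes L^{-1}\to\bigoplus_jL^{-1}|_{E_j}\to0 .$$
By Theorem 1.1, the middle term has no $H^0$ and no $H^1$. Hence $H^0(\mathcal F_W)=0$, and the coboundary identifies $\bigoplus_jH^0(E_j,L^{-1})$ with $H^1(\mathcal F_W)$.

If $E_j$ is not collapsed, then $L|_{E_j}$ is nef and not numerically trivial, so $H^0(E_j,L^{-1})=0$. If $E_j$ lies over $v$, this space is $\mathbb C\sigma_v$. The section $\sigma_v$ lifts locally to $d\log g\otimes\sigma_v$, where $g$ is an equation of $E_j$, and to $0$ away from $E_j$. Its coboundary is therefore $\pm[E_j]$. ∎

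**Proposition 1.7.** *Suppose that $\eta\in H^1(W,\mathcal F_W)$ has degree zero on every curve contracted by $\nu$. Then $\eta$ agrees on $X^\circ$ with a linear combination of classes of collapsed Cartier divisors on $X$. In particular, such classes span $H^1(X,\mathcal F_X)$.*

*Proof.* Write $\eta=\sum c_j[E_j]$ by Lemma 1.6. The hypothesis says that $\sum c_j(E_j\cdot C)=0$ for every $\nu$-contracted curve $C$. These linear equations have integer coefficients, and each involves only divisors over one point of $\bar X$.

Hence $\sum c_jE_j$ is a complex linear combination of collapsed integral divisors $G_k$, each of degree zero on all such $C$. By Theorem 1.2, there is $m>0$ such that every $D_k=m\nu_*G_k$ is Cartier. On $X^\circ$ we have $[D_k]=m[G_k]$, which proves the first assertion.

For the second, apply the first to the pull-back of a class on $X$ and use Lemma 1.5. ∎

*Proof of (1) of Main Theorem.* Let $X_n$ be a deformation over $A_n$, and put $\mathcal F_k=\Omega^1_{X_k/A_k}\otimes\omega_{X_k/A_k}$, so that $\mathcal F_0=\mathcal F_X$.

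We claim that $H^1(\mathcal F_n)\to H^1(\mathcal F_0)$ is surjective. By Proposition 1.7, it suffices to lift $[D]$ for a Cartier divisor $D$ supported in a fiber $Z=\varphi^{-1}(v)$. Since $R\varphi_*\mathcal O_X=\mathcal O_{\bar X}$ and $\bar X$ has depth 3 at $v$,
$$H^2_Z(X,\mathcal O_X)=H^2_v(\bar X,\mathcal O_{\bar X})=0 .$$
The sequences $0\to\mathcal O_X\to\mathcal O^*_{X_k}\to\mathcal O^*_{X_{k-1}}\to1$ then show that the class of $D$ lifts to $H^1_Z(\mathcal O^*_{X_n})$. Since $R^1\varphi_*\omega_X=0$, the section $\sigma_v$ lifts to a section of $\omega_{X_n/A_n}$ near $Z$. Applying $(*)$ on $X_n$ to these two lifts, with relative differentials, gives a lift of $[D]$. This proves the claim.

Locally $X_n$ is a hypersurface, and its conormal sequence stays exact modulo $t$. Thus $\Omega^1_{X_n/A_n}$ is flat over $A_n$, and
$$0\to\mathcal F_{n-1}\xrightarrow{\ t\ }\mathcal F_n\to\mathcal F_0\to0$$
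is exact. Lemmas 1.5 and 1.6 give $H^0(\mathcal F_0)=0$. With the claim, this yields $h^1(\mathcal F_n)=h^1(\mathcal F_{n-1})+h^1(\mathcal F_0)$.

As $A_k$ is Gorenstein, $\omega_{X_k/A_k}$ is a dualizing sheaf for $X_k$ over $\mathbb C$. So $T^2_k$ is dual to $H^1(\mathcal F_k)$, and
$$\dim T^2_n=\dim T^2_{n-1}+\dim T^2_0 .$$
Now apply $\mathrm{Ext}(\Omega^1_{X_n/A_n},-)$ to $0\to\mathcal O_X\to\mathcal O_{X_n}\to\mathcal O_{X_{n-1}}\to0$. By flatness, we get an exact sequence
$$T^1_n\to T^1_{n-1}\to T^2_0\to T^2_n\to T^2_{n-1}.$$
The dimension formula forces $T^2_0\to T^2_n$ to be injective. Hence the first arrow is surjective, and Theorem 1.3 applies. ∎

## 2. Proof of (2) of Main Theorem

Fix a singular point $p$, with maximal ideal $\mathfrak m$. Choose an affine neighborhood $V$ of $p$ so small that:

* $V^*=V\setminus\{p\}$ is smooth;
* $\sigma=\sigma_{\varphi(p)}$ generates $L^{-1}$ on $V$;
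* $V=\{f=0\}$ in a smooth affine 4-fold $B$ with $\Omega^1_B$ trivial.

Let $B'\to B$ be the blow-up of $p$, with exceptional divisor $P\cong\mathbb P^3$. The strict transform $V'$ of $V$ is the blow-up of $V$ at $p$. Its exceptional divisor $Q=V'\cap P$ is a quadric, possibly reducible or non-reduced. It is smooth exactly when $p$ is an ordinary double point.

**Lemma 2.1.** *There is a class $\xi\in H^1(V',\Omega^1_{V'})$ whose restriction to $V^*$ is nonzero and is killed by $\mathfrak m$. If $Q$ is singular, $\xi$ can be chosen to have degree zero on every curve in $Q$.*

*Proof.* Write $\mathcal O(k)=\mathcal O_{V'}(-kQ)$; its restriction to $Q$ is $\mathcal O_Q(k)$. Since $V$ is affine and the fibers of $V'\to V$ have dimension at most 2, the functor $H^2(V',-)$ is right exact on coherent sheaves. Also $H^1(\mathcal O_Q(k))=0$ for all $k$. So we have exact sequences
$$0\to H^2(\mathcal O(k+1))\to H^2(\mathcal O(k))\to H^2(\mathcal O_Q(k))\to0 .$$
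As $\omega_Q=\mathcal O_Q(-2)$, the last group is $0$ for $k\ge-1$ and $\mathbb C$ for $k=-2$. Serre vanishing and descending induction give
$$H^2(\mathcal O_{V'})=0,\qquad H^2(\mathcal O(-2))\cong\mathcal O_{X,p}/\mathfrak m .$$
The same sequences show that $H^2(\mathcal O(-2))$ injects into $\varinjlim H^2(\mathcal O(-k))=H^2(V^*,\mathcal O)$.

Since $\Omega^1_{B'/B}=\Omega^1_P$, there is an exact sequence
$$\mathcal O_{V'}^4\to\Omega^1_{B'}|_{V'}\to\Omega^1_P|_Q\to0 .$$
The Euler sequence $0\to\Omega^1_P|_Q\to\mathcal O_Q(-1)^4\to\mathcal O_Q\to0$ gives $H^2(\Omega^1_P|_Q)=0$. Hence $H^2(\Omega^1_{B'}|_{V'})=0$.

Because $f$ has multiplicity 2, the conormal sequence of $V'$ is
$$0\to\mathcal O(-2)\to\Omega^1_{B'}|_{V'}\to\Omega^1_{V'}\to0 .$$
Its coboundary $\delta:H^1(\Omega^1_{V'})\to H^2(\mathcal O(-2))$ is therefore surjective. Choose $\xi$ with $\delta\xi\neq0$. Then $(\delta\xi)|_{V^*}$ is nonzero and killed by $\mathfrak m$. Over $V^*$ the coboundary is injective, because $V$ has depth 3 at $p$ and so $H^1(V^*,\mathcal O^4)=0$. Hence $\xi|_{V^*}$ is also nonzero and killed by $\mathfrak m$.

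Suppose that $Q$ is singular, and put $h=c_1(\mathcal O(1))$. We claim that there is a constant $c$ with $\xi\cdot C=c\,(h\cdot C)$ for all curves $C\subset Q$.

* If $Q_{\rm red}$ consists of one or two planes, then $\xi$ restricts to a multiple of $h$ on each plane. Two planes share a line, so the multiples agree.
* Otherwise $Q$ is the cone over a smooth conic. On its resolution $\mathbb F_2$, the space $H^1(\Omega^1)$ is spanned by $h$ and the $(-2)$-curve. That curve maps to a point, so the pull-back of $\xi$ has degree zero on it and is a multiple of $h$.

Since $h|_{V^*}=0$, we may replace $\xi$ by $\xi-ch$. ∎

Put $T^1=\mathrm{Ext}^1(\Omega^1_X,\mathcal O_X)$. Each $\theta\in T^1$ has a germ
$$\theta_p\in T^1_{(p)}:=\mathrm{Ext}^1(\Omega^1_{X,p},\mathcal O_{X,p})\cong\mathcal O_{X,p}/(\partial_1f,\dots,\partial_4f).$$
We call $p$ *removable* if $\theta_p\notin\mathfrak mT^1_{(p)}$ for some $\theta\in T^1$.

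**Lemma 2.2.** *There is a small deformation of $X$ whose fibers over $s\neq0$ are smooth near all removable points.*

*Proof.* A general $\theta\in T^1$ satisfies $\theta_p\notin\mathfrak mT^1_{(p)}$ at all removable points simultaneously. By (1), there is a disk in $\mathrm{Def}(X)$ tangent to $\theta$.

Near a removable point $p$, the resulting family has an equation $f(x)+s\,g(x,s)=0$ with $g(p,0)\ne0$. Its total space is thus smooth at $p$. The function $s$ is constant, hence zero, on each component through $p$ of its critical locus. So the other fibers are smooth near $p$. ∎

**Lemma 2.3.** *If $p$ is not removable, there is a class $\eta\in H^1(W,\mathcal F_W)$ with $\eta|_{V\cap X^\circ}\ne0$. If moreover $p$ is not an ordinary double point, $\eta$ can be chosen to have degree zero on every curve contracted by $\nu$.*

*Proof.* Take $\xi$ from Lemma 2.1, and put
$$\xi^*=(\xi\otimes\sigma)|_{V^*}\in H^1(V^*,\mathcal F_X)=H^2_p(\mathcal F_X).$$
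Let $e$ be its image in $H^2(X,\mathcal F_X)$.

For $\theta\in T^1=\mathrm{Ext}^1(\mathcal F_X,\omega_X)$, the Yoneda product $\theta\cdot e\in H^3(X,\omega_X)$ is the image of the local product $\theta_p\cdot\xi^*\in H^3_p(\omega_X)$. The local product is $\mathcal O_{X,p}$-bilinear. It vanishes because $\theta_p\in\mathfrak mT^1_{(p)}$ and $\mathfrak m\xi^*=0$. So $e=0$ by Serre duality.

The exact sequence
$$H^1(X\setminus\{p\},\mathcal F_X)\to H^2_p(\mathcal F_X)\to H^2(X,\mathcal F_X)$$
now shows that $\xi^*$ extends to $X\setminus\{p\}$. The blow-up $X'$ of $X$ at $p$ is the union of $X\setminus\{p\}$ and $V'$, which meet in $V^*$. By Mayer–Vietoris, $\xi\otimes\sigma$ extends to a class in $H^1(X',\mathcal F_{X'})$. Let $\eta$ be its pull-back to $W$.

On $V\cap X^\circ$ the class $\eta$ is the restriction of $\xi^*$, which is nonzero by Lemma 1.5 applied to $V^*$. A curve contracted by $\nu$ maps either to a point of $X'$ or onto a curve in $Q$. So the last assertion follows from Lemma 2.1. ∎

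*Proof of (2) of Main Theorem.* Suppose that a singular point $p$ is neither removable nor an ordinary double point, and take $\eta$ from Lemma 2.3. By Proposition 1.7, $\eta|_{X^\circ}$ extends to a class in $H^1(X,\mathcal F_X)$. That class vanishes on the affine set $V$, contradicting $\eta|_{V\cap X^\circ}\neq0$.

Thus the deformation of Lemma 2.2 smooths every singular point other than the ordinary double points. Near an ordinary double point, the fibers have at most ordinary double points, since nondegeneracy of the Hessian is an open condition. As the family is proper, (2) follows. ∎

## 3. Proof of (3) of Main Theorem

We prove a more precise statement, which needs only some divisors to be $\mathbb Q$-Cartier.

**Theorem 3.1.** *Let $X$ be a weak Fano 3-fold. Let $S$ be the set of ordinary double points at which some collapsed prime divisor on $X$ is not $\mathbb Q$-Cartier. Then a single small deformation smooths all singular points outside $S$.*

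*Proof.* By Lemma 2.2 and the proof of (2), it is enough to show that a singular point $p$ is removable if all collapsed prime divisors on $X$ are $\mathbb Q$-Cartier at $p$.

Suppose that it is not, and take $\eta$ from Lemma 2.3. By Lemma 1.6, $\eta=\sum c_j[E_j]$ with each $E_j$ collapsed. Choose $m>0$ such that all the divisors $D_j=(m\nu_*E_j)|_V$ are Cartier. Their classes lie in $H^1(V,\mathcal F_X)=0$. On $V\cap X^\circ$ we therefore have
$$m\eta=\sum c_j[D_j]=0,$$
a contradiction. ∎

*Proof of (3) of Main Theorem.* If $X$ is $\mathbb Q$-factorial, the set $S$ in Theorem 3.1 is empty. ∎

**Example 3.2.** If $\varphi$ has no 2-dimensional fiber, then $X$ has no collapsed prime divisor. Theorem 3.1 then recovers the results of Namikawa and Takagi recalled in the introduction.

Points of $S$ can really persist. In [Mi, Example 3.7], the only singular point of $X$ is an ordinary double point lying on a collapsed plane, and Minagawa shows that this $X$ has no smoothing.
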